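\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}^{p-1}}
\newcommand{\KL}{D_{\rm KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{The Exact Price of One-Bit Clustering\\ for Two-Component Sub-Gaussian Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

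\begin{abstract}
We determine how much separation is lost when a symmetric two-component mixture of $n$ samples in $\mathbb{R}^p$ is clustered from one bit per entry. The best previous guarantee, due to Chen and Yang, inflates the noise variance by a factor of at least $2\log(np)$. We show that the optimal factor is $4/3$ as soon as $p\to\infty$, however slowly or quickly. It is attained in polynomial time for every center and every sub-Gaussian noise, with no tuning when the noise has independent, non-degenerate entries. For Gaussian noise we prove a matching lower bound over all quantizers that spend $p$ bits on each sample. This identifies the minimax misclassification exponent and the exact recovery threshold. For quantizers that act entry by entry after a rotation, the threshold is $\pi/2$ times the unquantized one when $p\gg\log n$. In fixed dimension, we express the optimal factor through a partition problem on the sphere.
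\end{abstract}

\section{Introduction}

When samples are stored or transmitted at low precision, a clustering algorithm sees only their quantized versions. Chen and Yang \cite{CY} recently showed that one bit per entry suffices for accurate, and even exact, clustering, provided that the separation grows by a logarithmic factor. This leaves a basic question:
\[
\textit{How much separation does one bit per entry really cost?}
\]
We answer it for the model studied in \cite{CY},
\begin{equation}\label{model}
X_i=\eta_i\theta+\varepsilon_i,\qquad i=1,\dots,n,
\end{equation}
with an unknown center $\theta\in\mathbb{R}^p$, unknown labels $\eta\in\{-1,1\}^n$, and $\sigma$-sub-Gaussian noise. The misclassification rate is $\ell(\hat\eta,\eta)=n^{-1}\min_{s=\pm1}\#\{i:s\hat\eta_i\neq\eta_i\}$. With $\Delta=\|\theta\|$, put
\[
r_{n,\sigma}=\frac{\Delta^2/\sigma^2}{\sqrt{\Delta^2/\sigma^2+p/n}},\qquad
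\bar\Delta^2=\sigma^2\bigg(1+\sqrt{1+\frac{2p}{n\log n}}\bigg)\log n .
\]
For unquantized Gaussian data, Ndaoud \cite{Nd} proved that the minimax rate is $\exp(-(1+o(1))r_{n,\sigma}^2/2)$ and that $\bar\Delta^2$ is the exact recovery threshold.

The closest work is \cite{CY}. It quantizes $X_i$ to $\sign(X_i+\tau_i)$ with $\tau_i\sim{\rm Unif}[-\lambda,\lambda]^p$, and its main theorem gives the rate $\exp(-(1-o(1))r_{n,\lambda}^2/2)$ provided that
\begin{equation}\label{oldlambda}
\lambda\ge\|\theta\|_\infty+\sigma\sqrt{2(1+\nu)\log(np)},\qquad 1\lesssim r_{n,\lambda}\lesssim\min\{(np)^{2\nu/5},n^{2/5}\}.
\end{equation}
The center must therefore not be spiky. A Haar rotation removes this restriction, and exact recovery is then obtained for $\Delta^2\ge2(1+2\nu)\log(np)\bar\Delta^2$ and $p\gtrsim\log n\log\log n$. The lower bound in \cite{CY} concerns this particular quantizer, and it is not tight in high dimensions. Tuning-free methods and sharp high-dimensional bounds are left open there.

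We optimize over the quantizer as well as the estimator. A \emph{one-bit scheme} consists of measurable maps $f_i:\mathbb{R}^p\to\{-1,1\}^p$ and an estimator computed from the messages $M_i=f_i(X_i)$. The maps and the estimator may depend on a common random seed that is independent of the data. The scheme is \emph{entrywise} if, given the seed, each map has the form $f_i(x)=(g_{ij}((R_ix)_j))_{j\le p}$ with $R_i$ orthogonal. The schemes of \cite{CY} are entrywise. Our results are expressed through
\[
r(\rho):=r_{n,\sigma/\sqrt\rho},
\]
the signal-to-noise ratio after the noise variance is inflated by $1/\rho$. Note that $r(\rho)^2=2\log n$ exactly when $\Delta^2=\bar\Delta^2/\rho$. For Gaussian noise and $1\ll r(1)^2\ll n$, we prove that the minimax rate is $\exp(-(1+o(1))r(\rho)^2/2)$, and that the exact recovery threshold is $\bar\Delta^2/\rho$, with the following values.
\begin{center}
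\begin{tabular}{lll}
\hline
Class of schemes & Dimension & Optimal factor $1/\rho$\\
\hline
all one-bit schemes & $p\to\infty$ & $4/3$\\
entrywise schemes & $p\gg r(1)^2$ & $\pi/2$\\
all one-bit schemes & $p$ fixed & $1/\rho_p\in[1,2]$, see \eqref{rhop}\\
\hline
\end{tabular}
\end{center}
The upper bounds hold for general sub-Gaussian noise.

Both constants have precedents in estimation. The factor $\pi/2$ is familiar from one-bit mean estimation \cite{KD}, and taking signs after independent random rotations is the device of \cite{DRIVE}. Kipnis and Reeves \cite{KR} showed that a random spherical code with one bit per entry is close, in Wasserstein distance, to a Gaussian channel with signal-to-noise ratio $3$. This suggests that $4/3$ is achievable. Our task is to control exponentially small error probabilities with an unknown center, and above all to show that no quantizer does better. The techniques that we borrow are credited in the proof overviews.

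\noindent\textbf{Notation.} We write $\|\cdot\|$, $\|\cdot\|_{op}$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, and set $\sign(0)=1$. For a random vector $z$, not necessarily centered, $\|z\|_{\psi_2}$ is the supremum of the sub-Gaussian norms of $\ip zu$ over unit vectors $u$. Logarithms are natural, $\mathsf h$ is differential entropy, and $\varphi$ is the standard Gaussian density. Constants $C$ may change from line to line. We often use the fact that multiplying $\rho\Delta^2/\sigma^2$ by $x$ multiplies $r(\rho)^2$ by a factor between $x$ and $x^2$.

\noindent\textbf{Overview.} Section \ref{sec:main} presents the method and its guarantees. Section \ref{sec:lower} gives the lower bound and the resulting sharp thresholds, and Section \ref{sec:conc} lists what remains open. Complete proofs are in the appendix.

\section{Main Results}\label{sec:main}

The following assumption is weaker than that of \cite{CY}. It requires neither symmetry, nor identical distributions, nor independent entries.

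\begin{assumption}\label{ass}
The vectors $\varepsilon_1,\dots,\varepsilon_n$ are independent, and $\E\exp\ip v{\varepsilon_i}\le\exp(\sigma^2\|v\|^2/2)$ for all $v\in\mathbb{R}^p$.
\end{assumption}

A \emph{code} is a measurable map $\Psi:\Sp\to\Sp$ with at most $2^p$ values. We use two codes. The \emph{sign code} is $\Psi(x)=\sign(x)/\sqrt p$. The \emph{block code} of Lemma \ref{lem:code} satisfies $\ip{\Psi(x)}x\ge\sqrt\rho$ for every $x$, where $\rho<3/4$ is any prescribed constant. It is evaluated in $O(p)$ operations.

Draw independent Haar orthogonal matrices $R_1,\dots,R_n$ from the seed, and independent dithers $\tau_i\sim{\rm Unif}[-\lambda,\lambda]^p$, where $\lambda=0$ is allowed. Let $x_i=(X_i+\tau_i)/\|X_i+\tau_i\|$, or a fixed unit vector if the denominator vanishes. The $i$-th message is the $p$-bit index of $\Psi(R_ix_i)$. The estimator forms
\[
\dot X_i=R_i^T\Psi(R_ix_i),\qquad \dot Y=[\dot X_1,\dots,\dot X_n],
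\]
and runs the variant of Lloyd's algorithm from \cite{Nd}, which is also used in \cite{CY}. With $H(B)=B-\diag(B)$ and $\hat v$ an eigenvector for the largest eigenvalue of $H(\dot Y^T\dot Y)$, the iterates are
\begin{equation}\label{alg}
\hat\eta^0=\sign(\hat v),\qquad \hat\eta^{t+1}=\sign\big(H(\dot Y^T\dot Y)\hat\eta^t\big).
\end{equation}

\subsection{Recovery Guarantees}

\begin{theorem}[Partial recovery]\label{thm:upper}
Fix $\epsilon,\kappa\in(0,1)$. Suppose that Assumption \ref{ass} holds, together with one of the following:
\begin{itemize}
\item[(a)] $\lambda=0$, and each $\varepsilon_i$ has independent entries with $\E\|\varepsilon_i\|^2\ge\kappa p\sigma^2$;
\item[(b)] $\kappa\sigma\le\lambda\le\sqrt\epsilon\,\sigma/3$.
\end{itemize}
There is $C=C(\epsilon,\kappa)$ such that, if $\min\{n,p,r(1)\}\ge C$ and $t\ge\log_4n$, then a block code depending only on $(p,\epsilon)$ gives
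\begin{equation}\label{blockbound}
\E\,\ell(\hat\eta^t,\eta)\le\exp\Big(-\frac{1-\epsilon}2\,r(3/4)^2\Big)+e^{-n/C},
\end{equation}
and the sign code gives
\begin{equation}\label{signbound}
\E\,\ell(\hat\eta^t,\eta)\le\exp\Big(-\frac{1-\epsilon}2\,r(2/\pi)^2\Big)+e^{-n/C}+e^{-p/C}.
\end{equation}
\end{theorem}

\begin{rem}
The effective noise variance drops from $\lambda^2\ge2\sigma^2\log(np)$ in \cite{CY} to $4\sigma^2/3$, and nothing is assumed about the shape of $\theta$. Case (a) includes Gaussian and Rademacher noise, and there the scheme uses neither $\sigma$ nor $\theta$. Case (b) covers all sub-Gaussian noise and needs $\sigma$ only up to a constant factor. Its small dither serves only to keep the samples away from the origin.
\end{rem}

Since $\PP(\hat\eta\ne\pm\eta)\le n\,\E\ell(\hat\eta,\eta)$, the next result is immediate.

\begin{corollary}[Exact recovery]\label{cor:exact}
In the setting of Theorem \ref{thm:upper}, let $\epsilon<1/2$ and $n,p\to\infty$. Then $\PP(\hat\eta^t=\pm\eta)\to1$ for the block code if $\Delta^2\ge(1+2\epsilon)\frac43\bar\Delta^2$. The same holds for the sign code if $\Delta^2\ge(1+2\epsilon)\frac\pi2\bar\Delta^2$ and $p/\log n\to\infty$.
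\end{corollary}

\subsection{Recovery Guarantees without Rotation}

The logarithm in \eqref{oldlambda} is not needed even for the original scheme.

\begin{proposition}\label{prop:old}
Let the $\varepsilon_i$ in Assumption \ref{ass} be identically distributed with independent symmetric entries, and run \eqref{alg} on $\dot X_i=\sign(X_i+\tau_i)$. Fix $\epsilon\in(0,1)$. There is $C=C(\epsilon)$ such that, if $\lambda\ge\|\theta\|_\infty+\sigma\sqrt{2\log(16/\epsilon)}$, $\min\{n,r_{n,\lambda}\}\ge C$ and $t\ge\log_4n$, then
\[
\E\,\ell(\hat\eta^t,\eta)\le\exp\big(-(1-\epsilon)r_{n,\lambda}^2/2\big)+Ce^{-n}.
\]
\end{proposition}

\subsection{Technical Overview (Theorem \ref{thm:upper})}

\textbf{(A) Reduction to one sample.} Normalization multiplies the center by a random weight in each sample. We extend the contraction argument of \cite{Nd} to such weights. It then suffices to bound the probability that $\eta_i\dot X_i$ has a small inner product with the direction $u$ of $\sum_{j\ne i}\eta_j\dot X_j$.

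\noindent\textbf{(B) Moving the quantization error.} The vector $\dot X_i$ is obtained by tilting $x_i$ in a uniformly random direction. The law of $\ip{\dot X_i}u$ does not change if we tilt $u$ instead. The error event thus becomes a half-space event for the \emph{unquantized} sample, and the sub-Gaussian tail bound applies with its exact constant.

\section{Minimax Lower Bound}\label{sec:lower}

In the lower bounds, $\varepsilon_i\sim N(0,\sigma^2I_p)$, and $(\theta,\eta)$ ranges over $\Omega_\Delta=\{\|\theta\|\ge\Delta\}\times\{-1,1\}^n$. Schemes may depend on $(n,p,\Delta,\sigma)$. Limits are taken as $n\to\infty$, with the other parameters depending on $n$.

\begin{theorem}[Minimax lower bound]\label{thm:lower}
Suppose that $p\to\infty$, $r(1)\to\infty$ and $r(1)^2=o(n)$. Consider any sequence of one-bit schemes and let $\rho=3/4$. For every fixed $\epsilon>0$ and all large $n$,
\begin{equation}\label{low1}
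\sup_{\Omega_\Delta}\E\,\ell(\hat\eta,\eta)\ge\exp\Big(-\frac{1+\epsilon}2\,r(\rho)^2\Big).
\end{equation}
If moreover $(1+\epsilon)r(\rho)^2\le2\log n$, then
\begin{equation}\label{low2}
\inf_{\Omega_\Delta}\PP\Big(\ell(\hat\eta,\eta)\le\exp\Big(-\frac{1+\epsilon}2\,r(\rho)^2\Big)\Big)\to0 .
\end{equation}
If the schemes are entrywise and $r(1)^2=o(p)$, both statements hold with $\rho=2/\pi$.
\end{theorem}

The hypothesis $p\to\infty$ cannot be dropped, because the constant is different in fixed dimension. Define
\begin{equation}\label{rhop}
\rho_p=\sup\Big\{\frac{1+s}2:\ \begin{array}{l}\Sp\text{ has a partition into at most }2^p\text{ Borel cells}\\ \text{with }\ip x{x'}\ge s\text{ whenever }x,x'\text{ share a cell}\end{array}\Big\}.
\end{equation}
The orthants show that $\rho_p\ge1/2$. One has $\rho_1=1$ and $\rho_2=1/2$.

\begin{theorem}[Fixed dimension]\label{thm:fixed}
Fix $p\ge1$ and $\epsilon\in(0,1)$. There is $C=C(p,\epsilon)$ such that the following hold when $\min\{n,\Delta/\sigma\}\ge C$.
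\begin{itemize}
\item[(i)] Some one-bit scheme, which uses neither $\sigma$ nor $\Delta$, satisfies $\sup_{\Omega_\Delta}\E\ell\le\exp(-(1-\epsilon)\rho_p\Delta^2/(2\sigma^2))+e^{-n/C}$ under Assumption \ref{ass}.
\item[(ii)] For Gaussian noise, every one-bit scheme satisfies $\sup_{\Omega_\Delta}\E\ell\ge\exp(-(1+\epsilon)\rho_p\Delta^2/(2\sigma^2))$. If the right-hand side is at least $1/n$, then also $\sup_{\Omega_\Delta}\PP(\hat\eta\ne\pm\eta)\ge1/C$.
\end{itemize}
Furthermore, $\rho_p\to3/4$ as $p\to\infty$.
\end{theorem}

Every sequence of dimensions has a subsequence that is constant or tends to infinity. The three theorems therefore combine into a statement with no condition on $p$.

\begin{corollary}[Sharp rate and threshold]\label{cor:sharp}
Let the noise be Gaussian and let $p=p_n\ge1$ be arbitrary. If $r(1)\to\infty$ and $r(1)^2=o(n)$, then
\[
\inf_{\text{one-bit schemes}}\ \sup_{\Omega_\Delta}\E\,\ell(\hat\eta,\eta)=\exp\Big(-\frac{1+o(1)}2\,r(\rho_p)^2\Big).
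\]
For fixed $\epsilon\in(0,1)$, exact recovery with probability tending to one, uniformly over $\Omega_\Delta$, is possible if $\Delta^2\ge(1+\epsilon)\bar\Delta^2/\rho_p$ and impossible if $\Delta^2\le(1-\epsilon)\bar\Delta^2/\rho_p$. In particular, when $p\to\infty$ the threshold is
\[
\frac43\,\sigma^2\bigg(1+\sqrt{1+\frac{2p}{n\log n}}\bigg)\log n,
\]
and below it the worst-case success probability tends to zero. For entrywise schemes and $p/\log n\to\infty$, the same holds with $\pi/2$ in place of $4/3$.
\end{corollary}

For the impossibility claims one may take $\Delta^2$ equal to $1-\epsilon$ times the threshold, because $\Omega_\Delta$ grows as $\Delta$ decreases. Then $r(1)^2\asymp\log n$, so Theorems \ref{thm:lower} and \ref{thm:fixed} apply.

\begin{proof}[Overview of the Proof for Theorem \ref{thm:lower}]
We put a Gaussian prior on $\theta$. We then construct a change of measure, of cost about $r(\rho)^2/2$, under which one message says nothing about its label.

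When $p\ll n\Delta^2/\sigma^2$, the center can be revealed. The message is then drawn from a centered Gaussian input with a suitably inflated variance. The cost is bounded using the information-constrained transport coupling of Bai, Wu and \"Ozg\"ur \cite{BWO}.

In higher dimensions the center must stay hidden, and quantization hurts twice: in the sample being classified, and in the samples that locate $\theta$. We reveal a very noisy copy of the first sample, an idea from stochastic localization \cite{El,EM}. A convexity argument shows that the posterior density of $\theta$ given this one sample is then essentially bounded below by a shifted Gaussian, even in the tails. Moving $\theta$ by a short vector makes the other samples explain this shift. The cost is an inner product of two Fisher information matrices of quantized Gaussians. Such matrices also govern distributed estimation and testing \cite{BHO,SVZ}. Here we need a sharp bound on their Frobenius norm, which rules out any gain from spending more bits on fewer directions.
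\end{proof}

\section{Conclusion}\label{sec:conc}

One bit per entry costs a factor $4/3$ in squared separation when $p\to\infty$, and at most $2$ in any dimension. Several questions are not settled here. We do not identify the exponent of the expected loss when $r(1)^2\gtrsim n$, far above the exact recovery threshold. We do not compute $\rho_p$ for a general fixed $p$, or the entrywise threshold for $p=O(\log n)$. Our schemes use one rotation per sample, and it would be useful to know whether a single shared rotation suffices. Finally, the lower bound does not cover interactive protocols, in which a quantizer may depend on earlier messages.

\appendix

\section{Proofs of Theorem \ref{thm:upper} and Proposition \ref{prop:old} (Partial Recovery)}

\subsubsection*{Step 1. Lloyd's Algorithm with Random Weights}

\begin{lem}\label{lem:lloyd}
Fix $A\ge1$ and $\delta\in(0,1)$. Let $V_i=a_i\vartheta+z_i$, where the pairs $(a_i,z_i)$ are independent, $a_i\in[1/A,A]$, $\|z_i\|_{\psi_2}\le K$, and $\|V_i\|=L$ is constant. Put $D=\|\vartheta\|$. Let $b_i$ and $\bar a_i$ be the averages of $V_j$ and $a_j$ over $j\ne i$, and let
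\[
\mathcal B_i=\Big\{\ip\vartheta{b_i}\ge(1-\delta)\bar a_iD^2,\quad \|b_i\|^2\le(1+\delta)\bar a_i^2D^2+\frac{L^2}{n-1}\Big\}.
\]
There is $C=C(A,\delta)$ such that, if $\iota:=K/D+(K/D)^2\sqrt{p/n}+1/n\le1/C$ and $t\ge\log_4n$, then algorithm \eqref{alg} run on the vectors $\eta_iV_i$ satisfies
\[
\E\,\ell(\hat\eta^t,\eta)\le C\max_i\PP\big(\ip{V_i}{b_i}\le\delta D^2,\ \mathcal B_i\big)+Ce^{-n}.
\]
\end{lem}

\begin{proof}
Let $V$ and $Z$ have columns $V_i$ and $z_i$. Then $\Gamma:=H(V^TV)=D^2aa^T+E$, where
\[
E=-D^2\diag(aa^T)+H(a\vartheta^TZ+Z^T\vartheta a^T)+H(Z^TZ).
\]
We have $\|H(B)\|_{op}\le2\|B\|_{op}$. So Lemma \ref{lem:gram} gives an event of probability at least $1-Ce^{-n}$ on which $\|Z^T\vartheta\|\le C\iota D^2\sqrt n$ and $\|E\|_{op}\le C\iota nD^2$. We work on this event and take $\iota$ small.

With $w=\mathbf 1-e_i$ we have $\ip\vartheta{b_i}=\bar a_iD^2+\ip w{Z^T\vartheta}/(n-1)$ and
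\[
\|b_i\|^2=\frac{L^2}{n-1}+\bar a_i^2D^2+\frac{w^TEw}{(n-1)^2}.
\]
Hence every $\mathcal B_i$ holds.

By the Davis--Kahan theorem, the leading unit eigenvector of $\Gamma$ is, up to sign, within $C\iota$ of $a/\|a\|$. The entries of the latter vector are at least $A^{-2}n^{-1/2}$. Let $y^t_i=s\eta_i\hat\eta^t_i$ and $N_t=\#\{i:y_i^t=-1\}$. For a suitable $s\in\{-1,1\}$ we get $N_0\le C\iota^2n\le\gamma n$, where $\gamma=\delta/(8A^2)$.

Let $N_*=\#\{i:\ip{V_i}{b_i}\le\delta D^2\}$. Any index not counted in $N_*$ has $(\Gamma\mathbf 1)_i>\delta nD^2/2$. Suppose that $N_t\le\gamma n$, so that $D^2a_i|\ip a{y^t-\mathbf 1}|\le\delta nD^2/4$. If such an index has $y_i^{t+1}=-1$, then $(\Gamma y^t)_i\le0$, and hence $|(E(y^t-\mathbf 1))_i|\ge\delta nD^2/4$. Since $\|y^t-\mathbf 1\|^2=4N_t$,
\[
N_{t+1}\le N_*+\frac{64\|E\|_{op}^2}{(\delta nD^2)^2}N_t\le N_*+\frac{N_t}4 .
\]
If $N_*\le\gamma n/2$, induction gives $N_t\le\gamma n$ and $N_t\le\frac43N_*+4^{-t}\gamma n$ for all $t$. The counts are integers, so $N_t\le2N_*$ for $t\ge\log_4n$. If $N_*>\gamma n/2$, we use $\ell\le1$. In both cases $\ell\le2N_*/(\gamma n)$, and taking expectations finishes the proof.
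\end{proof}

\subsubsection*{Step 2. Representing the Quantized Samples}

We now prove Theorem \ref{thm:upper}. Let $\rho=(1-\epsilon/9)\rho_0$, where $\rho_0=3/4$ for the block code and $\rho_0=2/\pi$ for the sign code. Then $\rho\ge1/2$. For $U$ uniform on $\Sp$, put $c=\ip{\Psi(U)}U$ and $\omega=\PP(c<\sqrt\rho)$. For the block code, $\omega=0$ by Lemma \ref{lem:code}. For the sign code, $c$ has the law of $\|g\|_1/(\sqrt p\|g\|)$ with $g\sim N(0,I_p)$, so Gaussian concentration gives $\omega\le Ce^{-p/C}$.

We absorb the dither into the noise, which then satisfies Assumption \ref{ass} with $(1+\epsilon/9)\sigma^2$ in place of $\sigma^2$. Rescale so that this parameter is $1$, and write $r^2=\rho^2\Delta^4/(\rho\Delta^2+p/n)$. This $r^2$ is at least $1-4\epsilon/9$ times the original $r(\rho_0)^2$. It is therefore enough to prove
\begin{equation}\label{goal}
\E\ell\le\exp(-(1-\epsilon/2)r^2/2)+C\omega+Ce^{-n/C}.
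\end{equation}

For some $\kappa_0=\kappa_0(\kappa)\in(0,1]$ we have $\PP(\|\varepsilon_i\|\le\kappa_0\sqrt p)\le Ce^{-p/C}$. In case (a) this is Bernstein's inequality. In case (b), a ball of radius $\lambda\sqrt p/4$ contains at most a fraction $(\sqrt{2\pi e}/8)^p$ of the cube $[-\lambda,\lambda]^p$.

Let $L^2=\Delta^2+p$, so that $\E\|X_i\|^2\le L^2$. By \eqref{norm} with $s=1/2$,
\begin{equation}\label{4L}
\PP(\|X_i\|>4L)\le2^{p/2}e^{-9L^2/4}\le e^{-L^2}.
\end{equation}
Also $\PP(\|X_i\|<\kappa_0L/6)\le Ce^{-p/C}$. Indeed, if $\Delta\ge\kappa_0\sqrt p/2$, then projecting on $\theta$ gives $\|X_i\|\ge\Delta/2$ except with probability $e^{-\Delta^2/8}$. Otherwise we use $\|X_i\|\ge\|\varepsilon_i\|-\Delta$.

The algorithm is scale invariant, so set $V_i=L\eta_i\dot X_i$. The law of $R_i$ is invariant under right multiplication by orthogonal maps that fix $x_i$. Hence
\begin{equation}\label{zonal}
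V_i=L\big(c_i\eta_ix_i+\sqrt{1-c_i^2}\,U_i\big),
\end{equation}
where $c_i$ has the law of $c$ and is independent of $X_i$, and $U_i$ is uniform on the unit sphere of $x_i^\perp$ given $(c_i,X_i)$. Let
\[
\mathcal R_i=\{\kappa_0L/6\le\|X_i\|\le4L,\ c_i\ge\sqrt\rho\},
\]
so that $\PP(\mathcal R_i^c)\le Ce^{-p/C}$. Put $a_i=c_iL/\|X_i\|$ on $\mathcal R_i$ and $a_i=1$ otherwise, and let $z_i=V_i-a_i\theta$. Then $a_i\in[1/A,A]$ with $A=6/\kappa_0$. For unit $v$,
\[
|\ip{z_i}v|\le A|\ip{\varepsilon_i}v|+L|\ip{U_i}v|+2L\mathbf 1(\mathcal R_i^c),
\]
so $\|z_i\|_{\psi_2}\le CL/\sqrt p$. Since $r\le\min\{\Delta,\Delta^2\sqrt{n/p}\}$, Lemma \ref{lem:lloyd} applies with $\vartheta=\theta$ and $\iota\le C(1/r+1/\sqrt p+1/n)$. Here $\delta$ is a small constant depending on $\epsilon$, and we may assume $n\ge\delta^{-2}$.

By the Cauchy--Schwarz inequality, $\E a_i\ge\sqrt\rho\,L\,\PP(\mathcal R_i)^2/\E\|X_i\|\ge\sqrt\rho\,\PP(\mathcal R_i)^2$. So for large $p$, Hoeffding's inequality gives $\bar a_i\ge(1-\delta)\sqrt\rho$ except with probability $e^{-n/C}$.

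\subsubsection*{Step 3. Sharp Bound for One Sample}

In this step $O(\cdot)$ hides absolute constants. Condition on all samples except the $i$-th, and suppose that $\mathcal B_i$ holds and $\bar a_i\ge(1-\delta)\sqrt\rho$. Let $u=b_i/\|b_i\|$ and $h=\ip\theta u$. The definition of $\mathcal B_i$ gives
\begin{equation}\label{hbound}
\frac{\Delta^2}{\|b_i\|}\le2h,\qquad h^2\ge(1-O(\delta))\frac{\rho\Delta^4}{\rho\Delta^2+p/n}=(1-O(\delta))\frac{r^2}\rho .
\end{equation}
For unit vectors $x$ and $u$, and $U$ uniform on the unit sphere of $x^\perp$, the law of $\ip Uu$ depends only on $\ip xu$. It is therefore symmetric in $x$ and $u$. Let $\tilde u=c_iu+\sqrt{1-c_i^2}\,U'$, where $U'$ is uniform on the unit sphere of $u^\perp$ and independent of $(c_i,X_i)$. By \eqref{zonal}, $\ip{V_i}u$ has the same law as $L\ip{\eta_ix_i}{\tilde u}$. With \eqref{4L} and \eqref{hbound}, this gives
\begin{equation}\label{swap}
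\PP\big(\ip{V_i}{b_i}\le\delta\Delta^2\big)\le\PP\big(\ip{\theta+\eta_i\varepsilon_i}{\tilde u}\le8\delta h\big)+e^{-r^2}.
\end{equation}

We claim that $|\ip\theta{U'}|=O(\sqrt\delta)h$ except with probability $2e^{-r^2}$. If $\Delta^2\le\delta p$, this follows from the spherical tail bound $\PP(|\ip\theta{U'}|>x)\le2\exp(-(p-1)x^2/(2\Delta^2))$. If $\Delta^2>\delta p$, then $p/n\le\delta\Delta^2$, and \eqref{hbound} gives $\ip\theta{U'}^2\le\Delta^2-h^2=O(\delta)h^2$.

Consequently $\ip\theta{\tilde u}-8\delta h\ge(1-O(\sqrt\delta))r$ except with probability $\omega+2e^{-r^2}$. The unit vector $\tilde u$ is independent of $\varepsilon_i$. By the sub-Gaussian tail bound, \eqref{swap} is at most
\[
\exp\big(-(1-O(\sqrt\delta))r^2/2\big)+\omega+3e^{-r^2}.
\]
Insert this into Lemma \ref{lem:lloyd}. Taking $\delta$ small and then $r$ large gives \eqref{goal}, which proves Theorem \ref{thm:upper}.\qed

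\begin{proof}[Proof of Proposition \ref{prop:old}]
By symmetry, the vectors $V_i=\eta_i\dot X_i$ are i.i.d.\ with independent $\pm1$ entries. Let $\vartheta$ be their mean. The function $x\mapsto\lambda\E\sign(x+\tau_{11})$ is the truncation to $[-\lambda,\lambda]$, so
\[
\lambda\vartheta_j=\int_0^{\theta_j}\PP(|s+\varepsilon_{1j}|<\lambda)\,ds .
\]
The integrand is at least $1-\epsilon/8$. Thus $D=\|\vartheta\|\ge(1-\epsilon/8)\Delta/\lambda$, and $\tilde r^2:=D^4/(D^2+p/n)\ge(1-\epsilon/2)r_{n,\lambda}^2$. Apply Lemma \ref{lem:lloyd} with $a_i=1$, $L=\sqrt p$ and $K=O(1)$. On $\mathcal B_i$, Hoeffding's inequality bounds the conditional probability of $\ip{V_i}{b_i}\le\delta D^2$ by
\[
\exp\big(-(1-2\delta)^2D^4/(2\|b_i\|^2)\big)\le\exp\big(-(1-O(\delta+1/n))\tilde r^2/2\big).
\]
Taking $\delta$ small finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:lower} (Minimax Lower Bound)}\label{app:lower}

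Let $\sigma=1$ and $r=r(\rho)$. We prove the theorem with $3\epsilon$ in place of $\epsilon$, and we may assume $\epsilon\le1/4$. Let $\PP$ be the law under which the labels are independent uniform signs and
\[
\theta\sim N(0,\alpha I_p),\qquad \alpha=(1+p^{-1/4})\Delta^2/p .
\]
Then $\PP(\|\theta\|\ge\Delta)\to1$, and
\begin{equation}\label{ralpha}
r^2=(1+o(1))\frac{\rho^2n\alpha^2p}{1+\rho n\alpha}.
\end{equation}
All estimates below are uniform over deterministic schemes and over the index $i$, so we may condition on the seed. By passing to subsequences, we may assume that $n\alpha\to\infty$ or $n\alpha=O(1)$. Put
\[
k=\lceil n/r^3\rceil,\qquad S=(\eta_j,M_j)_{j>k},\qquad q=e^{-(1+2\epsilon)r^2/2}.
\]

\subsubsection*{Step 1. Reduction to a Change of Measure}

For $i\le k$, let $W_i$ consist of $M_i$ and possibly an independently randomized function of $X_i$. Steps 2 and 3 construct a law $\QQ_i\ll\PP$ for $(\theta,S,\eta_i,W_i)$. We extend it by drawing the other pairs $(\eta_j,W_j)$, $j\le k$, from their conditional law under $\PP$ given $\theta$. It will have three properties.
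\begin{itemize}
\item[(P1)] $\QQ_i(d\QQ_i/d\PP\le1/q)\to1$.
\item[(P2)] The laws of $(\theta,S)$ under $\QQ_i$ and $\PP$ are at total variation distance $o(1)$.
\item[(P3)] The law of $(\eta,M_1,\dots,M_n)$ under $\QQ_i$ is at total variation distance $o(1)$ from a law in which $\eta_i$ is a uniform sign independent of all the other variables.
\end{itemize}
We first show that these imply the theorem. Let $w_i=\min\{1,q\,d\QQ_i/d\PP\}$, which is a function of $(\theta,S,\eta_i,W_i)$. The measure $q^{-1}w_i\,d\PP$ is at most $\QQ_i$, and by (P1) it has mass $1-o(1)$. So, uniformly over events $\mathcal A$,
\begin{equation}\label{marks}
\PP(\mathcal A)\ge\E[w_i\mathbf 1(\mathcal A)]=q\big(\QQ_i(\mathcal A)-o(1)\big).
\end{equation}
Let $\hat s=\sign(\sum_{j>k}\hat\eta_j\eta_j)$, $\mathcal E_i=\{\hat s\hat\eta_i\ne\eta_i\}$ and $N=\sum_{i\le k}\mathbf 1(\mathcal E_i)$. The vector $-\hat s\hat\eta$ makes at least $(n-k)/2\ge k$ errors, so $n\ell\ge N$. By (P2), (P3) and \eqref{marks}, $\PP(\mathcal E_i,\|\theta\|\ge\Delta)\ge q/3$. Hence $\sup_{\Omega_\Delta}\E\ell\ge q/(3r^3)$, which gives \eqref{low1}.

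For \eqref{low2}, let $x=ne^{-(1+3\epsilon)r^2/2}$. Then $1\le x=o(kq)$, so $kq\to\infty$. By \eqref{marks} and (P2), $\E[w_i\mid\theta,S]/q\to1$ in $L^1$. Given $(\theta,S)$, the $w_i\in[0,1]$ are independent, so the conditional variance of their sum has mean at most $kq$. Therefore
\begin{equation}\label{lln}
\frac1{kq}\sum_{i\le k}w_i\to1\quad\text{in probability.}
\end{equation}
The event $\mathcal A_i=\{N-\mathbf 1(\mathcal E_i)\le x\}$ contains $\{N\le x\}$, and it is determined by the messages and the labels other than $\eta_i$. At most $x+1$ of the events $\mathcal E_i\cap\mathcal A_i$ can occur together. Using \eqref{marks}, then (P3), and then \eqref{marks} again,
\[
x+1\ge\sum_{i\le k}\PP(\mathcal E_i\cap\mathcal A_i)\ge\frac q2\sum_{i\le k}\QQ_i(\mathcal A_i)-o(kq)\ge\frac12\E\Big[\mathbf 1(N\le x)\sum_{i\le k}w_i\Big]-o(kq).
\]
With \eqref{lln}, this forces $\PP(N\le x)\to0$. Since $n\ell\ge N$ and $\PP(\|\theta\|\ge\Delta)\to1$, \eqref{low2} follows.

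\subsubsection*{Step 2. The Case $n\alpha\to\infty$}

Here $r^2=(1+o(1))\rho\alpha p$. In the entrywise case, $r^2=o(p)$ gives $\alpha\to0$. Take $W_i=M_i$, and let $P_\theta$ be the law of $f_i(\theta+Z)$ with $Z\sim N(0,I_p)$. Let $Q$ be the law given by Lemma \ref{lem:transport}, and put
\[
K(m)=\E_\theta\log\frac{Q(m)}{P_\theta(m)} .
\]
Then $\E_QK\le(1+o(1))r^2/2$. The negative part of $K(m)$ is at most $\E_\theta P_\theta(m)/Q(m)$, so it has $Q$-mean at most $1$. By Markov's inequality, the set
\[
\mathcal G=\{m:K(m)\le(1+\epsilon)r^2/2,\ Q(m)\ge4^{-p}\}
\]
has $Q(\mathcal G)\ge\epsilon/(1+\epsilon)-2^{-p}-o(1)\ge\epsilon/2$. Under $\QQ_i$, draw $(\theta,S,\eta_i)$ as under $\PP$, and independently draw $M_i\sim Q(\cdot\mid\mathcal G)$. Then (P2) and (P3) hold exactly.

The gradient of $\log P_\theta(m)$ in $\theta$ is $\E[Z\mid f_i(\theta+Z)=m]$. By the first inequality in \eqref{gauss}, its squared norm is at most $2\log(1/P_\theta(m))$. For $m\in\mathcal G$, the Poincar\'e inequality gives
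\[
\Var_\theta\big(\log P_\theta(m)\big)\le2\alpha\big(K(m)+p\log4\big)=O(r^4/p+r^2)=o(r^4).
\]
Hence, with $\QQ_i$-probability tending to one,
\[
\log\frac{d\QQ_i}{d\PP}=\log\frac{Q(M_i)}{Q(\mathcal G)P_{\eta_i\theta}(M_i)}\le(1+2\epsilon)\frac{r^2}2 .
\]
This is (P1).

\subsubsection*{Step 3. The Case $n\alpha=O(1)$}

Put $\zeta=\alpha\sqrt p$ and $\beta=\alpha/(1+\alpha)$. By \eqref{ralpha}, $\zeta^2\asymp r^2/n\to0$.

\paragraph{Step 3.1. The posterior given one sample.}
Under $\PP$, the vector $G=X_i/\sqrt{1+\alpha}$ is standard Gaussian. Moreover $V:=\eta_i\theta/\sqrt\beta=\sqrt\alpha\,G+Z_1$, where $Z_1$ is standard Gaussian and $G,Z_1,\eta_i$ are independent. With a further independent standard Gaussian vector $Z_2$, let
\[
e(t)=\E\big\|G-\E[G\mid M_i,\sqrt t\,G+Z_2]\big\|^2\in[0,p].
\]
By telescoping, some $t\in\{0,\alpha,\dots,(\lceil\sqrt p\,\rceil-1)\alpha\}$ has $e(t)-e(t+\alpha)\le\sqrt p$. Note that $t\le\zeta$. Define
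\[
Y=\sqrt t\,G+Z_2,\qquad W=W_i=(M_i,Y),\qquad\mu=\E[G\mid W],\qquad u=\sqrt{\alpha\beta}\,\mu .
\]
Given $(W,\eta_i)$, the vector $V_0=V-\sqrt\alpha\mu=(\eta_i\theta-u)/\sqrt\beta$ has density $\varphi(z)e^{\psi_W(z)}$, where
\[
\psi_W(z)=\log\E\big[\exp\big(\sqrt\alpha\ip z{G-\mu}-\alpha\|G-\mu\|^2/2\big)\,\big|\,W\big].
\]
This function is convex, and $\nabla\psi_W(V_0)=\sqrt\alpha(\E[G\mid W,V]-\mu)$. Observing $Y$ and $V$ is equivalent to one Gaussian observation of $G$ at level $t+\alpha$. Therefore
\[
\E\|\nabla\psi_W(V_0)\|^2=\alpha\big(e(t)-e(t+\alpha)\big)\le\zeta .
\]
Also $\PP(\psi_W(V_0)\le-x)\le e^{-x}$ for all $x>0$. By \eqref{gauss} and Pinsker's inequality, the law of $(W,V_0)$ is at total variation distance $o(1)$ from that of $(W,Z)$, where $Z\sim N(0,I_p)$ is independent of $W$. Hence
\begin{equation}\label{psi}
\psi_W(Z)\ge-O_P(1),\qquad\|\nabla\psi_W(Z)\|=o_P(1).
\end{equation}

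Next write $G=\frac{\sqrt t}{1+t}Y+(1+t)^{-1/2}G'$, with $G'$ standard Gaussian and independent of $Y$. Given $Y$, the message is a $p$-bit function of $G'$, and this function is entrywise if $f_i$ is. Let $J_Y$ be its information matrix \eqref{Jdef} at the origin. Then $\E\mu\mu^T=(tI_p+\E J_Y)/(1+t)$, and Lemma \ref{lem:frob} gives
\begin{equation}\label{mumu}
\|\E\mu\mu^T\|_F\le(\rho+\zeta)\sqrt p .
\end{equation}

\paragraph{Step 3.2. Construction of $\QQ_i$.}
Let $J_j(\cdot)$ be the information matrix of $f_j$. With $\theta_0\sim N(0,\beta I_p)$, put
\[
F(\vartheta)=\sum_{j>k}\frac{J_j(\vartheta)+J_j(-\vartheta)}2,\qquad F=\E F(\theta_0).
\]
Define the following functions of $W$:
\[
a=(I+\beta F)^{-1}u,\qquad d=\frac{a-u}{\sqrt\beta},\qquad\Lambda=\|d\|^2+a^TFa=u^TF(I+\beta F)^{-1}u .
\]
By Lemma \ref{lem:frob}, $\|F\|_F\le\rho n\sqrt p$. The function $x\mapsto x/(1+\beta\sqrt x)^2$ has derivative $(1+\beta\sqrt x)^{-3}$, so it is increasing and concave. Applying Jensen's inequality to the squared eigenvalues of $F$ gives $\|F(I+\beta F)^{-1}\|_F\le\sqrt p\,\rho n/(1+\beta\rho n)$. With \eqref{mumu}, the Cauchy--Schwarz inequality and \eqref{ralpha},
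\[
\E\Lambda\le\alpha\beta(\rho+\zeta)\,p\,\frac{\rho n}{1+\beta\rho n}=(1+o(1))r^2 .
\]
Since $\E\|\mu\|^2\le p$, the event $\mathcal G=\{\Lambda\le(1+\epsilon)r^2,\ \|\mu\|^2\le p/\epsilon^2\}$ has probability at least $\epsilon/(1+\epsilon)-\epsilon^2-o(1)\ge\epsilon/2$. On $\mathcal G$,
\begin{equation}\label{sizes}
\|a\|\le\|u\|\le\zeta/\epsilon=o(1),\qquad n\|a\|^2=O(r^2),\qquad\|d\|=O(r).
\end{equation}

Under $\QQ_i$, draw $\theta_0\sim N(0,\beta I_p)$ and generate $S$ from the model with center $\theta_0$. Independently, draw a uniform sign $\eta_i$, and draw $W$ from its law under $\PP$ conditioned on $\mathcal G$. Finally set
\[
\theta=\theta_0+\eta_ia .
\]

\paragraph{Step 3.3. Proof of (P1).}
Under $\QQ_i$, the vector $Z=\eta_i\theta_0/\sqrt\beta$ is standard Gaussian and independent of $W$, and $(\eta_i\theta-u)/\sqrt\beta=Z+d$. Writing $P_\vartheta(S)$ for the likelihood of $S$ at center $\vartheta$, we obtain
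\begin{equation}\label{llr}
\log\frac{d\QQ_i}{d\PP}=-\log\PP(\mathcal G)+\frac{\|d\|^2}2+\ip Zd-\psi_W(Z+d)+\log\frac{P_{\theta_0}(S)}{P_{\theta_0+\eta_ia}(S)} .
\end{equation}
The first term is $O(1)$ and the third is $O_P(r)$. Conditioning on $\mathcal G$ multiplies probabilities by at most $2/\epsilon$, so \eqref{psi} holds under $\QQ_i$. By convexity,
\[
-\psi_W(Z+d)\le-\psi_W(Z)+\|\nabla\psi_W(Z)\|\,\|d\|\le O_P(r).
\]

Given $(\theta_0,W,\eta_i)$, the last term of \eqref{llr} is a sum of $n-k$ independent terms. By Lemma \ref{lem:lan} and \eqref{sizes}, its conditional variance is $O(r^2)$, and its conditional mean is at most $\frac12a^TF(\theta_0)a+o(r^2)$. By the same lemma, $\vartheta\mapsto a^TF(\vartheta)a$ is $O(r^2)$-Lipschitz. The Poincar\'e inequality then gives $\Var(a^TF(\theta_0)a\mid W)=O(\beta r^4)=o(r^4)$. So the last term of \eqref{llr} is at most $\frac12a^TFa+o_P(r^2)$.

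Altogether \eqref{llr} is at most $\Lambda/2+o_P(r^2)$. Since $\Lambda\le(1+\epsilon)r^2$, this proves (P1).

\paragraph{Step 3.4. Proofs of (P2) and (P3).}
The pair $(\theta,S)$ is a fixed function of the labels $(\eta_j)_{j>k}$ and the vector
\[
\big(\theta/\sqrt\beta,\ (\eta_jX_j-\theta)_{j>k}\big).
\]
Under $\QQ_i$, this vector is independent of those labels. It is a standard Gaussian vector plus the independent shift $\eta_i(a/\sqrt\beta,-a,\dots,-a)$. Let $\nu=1/\beta+n-k$, and let primes denote independent copies. The $\chi^2$-divergence from the unshifted law equals
\[
\E_{\QQ_i}\big[\cosh(\nu\ip a{a'})-1\big]\le\frac4{\epsilon^2}\,\E_\PP\big[\cosh(\mu^TB\mu')-1\big],\qquad B=\nu\alpha\beta(I+\beta F)^{-2}.
\]
Here $\|B\|_{op}\le\alpha(1+n\beta)=O(\alpha)$. Recall that $\mu$ is a conditional mean of a standard Gaussian vector. For independent standard Gaussian vectors $G_1,G_2$, Jensen's inequality gives
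\[
\E_\PP\cosh(\mu^TB\mu')\le\E\cosh(G_1^TBG_2)=\det(I-B^2)^{-1/2}=1+O(\zeta^2).
\]
Without the shift, $(\theta,S)$ follows the model with prior $N(0,\beta I_p)$. This prior has divergence $O(p\alpha^2)=o(1)$ from $N(0,\alpha I_p)$. This proves (P2).

For (P3), generate the samples $j\le k$, $j\ne i$, with center $\theta_0$ instead of $\theta$. The Kullback--Leibler cost is at most $k\|a\|^2/2=O(kr^2/n)=o(1)$. After this change, $\eta_i$ is independent of all messages and all other labels. This proves (P3) and completes the proof.\qed

\section{Proof of Theorem \ref{thm:fixed} (Fixed Dimension)}

Let $\sigma=1$, and let $\delta>0$ be small in terms of $p$ and $\epsilon$.

\paragraph{Step 1. Upper bound.}
For $p=1$, take $\hat\eta_i=\sign(X_i)$. For $p\ge2$, choose a partition as in \eqref{rhop} with $s=\max\{0,2\rho_p-1-\delta\}$. With $\lambda=0$, send the cell $A_i$ that contains $R_ix_i$.

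For a cell $A$ of positive measure, let $U,U'$ be independent and uniform on $A$, and put $B_A=\E UU^T$. Then $B_A\ne I/p$. Otherwise, since $0<\ip U{U'}<1$ almost surely, we would have
\[
1/p=\E\ip U{U'}^2<\E\ip U{U'}=\|\E U\|^2\le\|B_A\|_{op}=1/p .
\]
As $B_A$ has trace one, it follows that $\|B_A\|_F^2>1/p$. Let $\Sigma_i=R_i^TB_{A_i}R_i$. Orthogonal invariance gives $\E[\Sigma_i\mid x_i]=\gamma x_ix_i^T+(1-\gamma)I/p$ for a constant $\gamma$. Moreover $\gamma>0$, because $\E\,x_i^T\Sigma_ix_i=\E\|B_{A_i}\|_F^2>1/p$.

Let $v=\theta/\|\theta\|$. Then $\E\|x_ix_i^T-vv^T\|_{op}\le C/\Delta$. By Hoeffding's inequality and the Davis--Kahan theorem, the leading unit eigenvector $\hat v$ of $\sum_i\Sigma_i$ is within $\delta$ of $\pm v$, except with probability $e^{-n/C}$. Assume that it is within $\delta$ of $v$; the other case differs by a global sign. Set
\[
\hat\eta_i=\sign\Big(\sup_{y\in A_i}\ip y{R_i\hat v}+\inf_{y\in A_i}\ip y{R_i\hat v}\Big).
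\]
Cells have diameter at most $\sqrt{2-2s}$. So an error at $i$ forces $\eta_i\ip{x_i}v\le w:=\sqrt{(1-s)/2}+\delta$, and then
\[
\|\varepsilon_i\|^2\ge\|X_i\|^2-2w\|X_i\|\|\theta\|+\|\theta\|^2\ge(1-w^2)\Delta^2 .
\]
By \eqref{norm}, this has probability at most $\delta^{-p/2}\exp(-(1-\delta)(1-w^2)\Delta^2/2)$. Since $1-w^2\to\rho_p$ as $\delta\to0$, part (i) follows.

\paragraph{Step 2. Lower bound.}
Let $p\ge2$, so that $\rho_p<1$. Partition $\Sp$ into $m$ Borel pieces of diameter at most $\delta$, and pick a point $y_l$ in the $l$-th piece. Let $\theta$ be uniform on the set of vectors $\theta_{ll'}=\Delta(y_l-y_{l'})/\|y_l-y_{l'}\|$, $l\ne l'$. Let the labels be independent uniform signs, and condition on the seed.

Put $L=\Delta\sqrt{1-\rho_p}$ and fix $i$. Color the $l$-th piece by a value that $f_i$ takes on at least a fraction $2^{-p}$ of the unit ball around $Ly_l$. This partitions the sphere into at most $2^p$ color classes. By \eqref{rhop}, two pieces $l,l'$ of the same color satisfy $\ip{y_l}{y_{l'}}\le2\rho_p-1+3\delta<1$. Then
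\[
\|Ly_l-\theta_{ll'}\|^2=\|Ly_{l'}+\theta_{ll'}\|^2=L^2+\Delta^2-L\Delta\|y_l-y_{l'}\|\le(\rho_p+3\delta)\Delta^2 .
\]
So when $\theta=\theta_{ll'}$, the message $M_i$ equals the common color with probability at least
\[
q=C^{-1}\exp\big(-(\Delta\sqrt{\rho_p+3\delta}+1)^2/2\big)
\]
under either label.

One pair $(l,l')$ serves at least $k=\lfloor n/(3m^2)\rfloor$ indices; fix $k$ of them. With probability at least $m^{-2}$ we have $\theta=\theta_{ll'}$. In that case each of these $k$ messages can be generated by first deciding, independently and with probability $q$, to ignore the label. Align the global sign using the other $n-k$ labels, as in Step 1 of Appendix \ref{app:lower}. Then $n\ell$ stochastically dominates ${\rm Binomial}(k,q/2)$. Hence $\E\ell\ge kq/(2nm^2)$ and $\PP(\ell>0)\ge m^{-2}(1-e^{-kq/2})$, which gives (ii).

For $p=1$, use the same argument with $\theta=\Delta$ and $m=1$. Take for $q$ the overlap $2\PP(N(0,1)>\Delta)$ of the two unquantized laws, which quantization can only increase.

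\paragraph{Step 3. The limit of $\rho_p$.}
Two points with the same image under the code of Lemma \ref{lem:code} make an angle of at most $2\arccos\sqrt\rho$. Their inner product is thus at least $2\rho-1$, so $\liminf\rho_p\ge3/4$. Suppose that $\rho_p\ge3/4+c$ for some $c>0$ and infinitely many $p$. For each such $p$, choose $\Delta\ge p$ and $n\ge\Delta^4$ large enough for part (i) with $\epsilon=c/2$. The resulting sequence contradicts \eqref{low1}.\qed

\section{Technical Lemmas}

We use standard sub-Gaussian estimates from \cite{Ve}, and three inequalities for $\gamma_p=N(0,I_p)$. If $d\nu=e^\psi d\gamma_p$, then
\begin{equation}\label{gauss}
W_2^2(\nu,\gamma_p)\le2\KL(\nu\|\gamma_p)\le\E_\nu\|\nabla\psi\|^2,
\end{equation}
where $W_2$ is the quadratic Wasserstein distance and $\psi$ is smooth in the second inequality. These are Talagrand's inequality \cite{Ta} and the logarithmic Sobolev inequality \cite{Gr}. The third is the Poincar\'e inequality $\Var_{\gamma_p}g\le\E_{\gamma_p}\|\nabla g\|^2$. Also, under Assumption \ref{ass} with $\sigma=1$ and for an independent $Z\sim\gamma_p$,
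\begin{equation}\label{norm}
\E e^{s\|\varepsilon_i\|^2/2}=\E e^{\sqrt s\ip Z{\varepsilon_i}}\le(1-s)^{-p/2},\qquad0<s<1 .
\end{equation}

\begin{lem}[Block code]\label{lem:code}
For fixed $\rho\in(0,3/4)$ and all large $p$, there is a code with $\ip{\Psi(x)}x\ge\sqrt\rho$ for all $x\in\Sp$. Encoding and decoding take $O_\rho(p)$ operations.
\end{lem}

\begin{proof}
We use a standard gain--shape construction. Choose $\phi\in(\pi/6,\pi/2)$ and $\delta>0$ with $(1-\delta)\cos\phi\ge\sqrt\rho$. As $d\to\infty$, the sphere $\mathbb S^{d-1}$ can be covered by $(\sin\phi)^{-(1+o(1))d}$ caps of angular radius $\phi$ \cite{Ro,Wy}. Since $\sin\phi>1/2$, we can fix $\gamma>0$ and $d\ge(1+1/\delta)/\gamma$ such that a cap is indexed by at most $(1-2\gamma)d$ bits.

Pad $x$ with zeros and split it into $m=\lceil p/d\rceil$ blocks $x^{(l)}\in\mathbb{R}^d$. For each block, record the center $c_l$ of a cap containing its direction, and record $g_l=\lfloor\sqrt m\|x^{(l)}\|/\delta\rfloor$ in unary. Since $\sum_lg_l\le m/\delta$, this takes at most $m(1-\gamma)d\le p$ bits when $p\ge d/\gamma$.

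The vector $y$ with blocks $\delta g_lc_l/\sqrt m$ satisfies $\|y\|\le1$ and
\[
\ip yx\ge\cos\phi\sum_l\big(\|x^{(l)}\|-\delta/\sqrt m\big)\|x^{(l)}\|\ge(1-\delta)\cos\phi .
\]
Delete the padded coordinates of $y$ and normalize to obtain $\Psi(x)$.
\end{proof}

\begin{lem}\label{lem:gram}
Let $Z\in\mathbb{R}^{p\times n}$ have independent columns with $\|z_i\|_{\psi_2}\le K$, and fix $\vartheta\ne0$. With probability at least $1-Ce^{-n}$, we have $\|Z^T\vartheta\|\le CK\|\vartheta\|\sqrt n$ and $\|H(Z^TZ)\|_{op}\le CK^2(n+\sqrt{np})$.
\end{lem}

\begin{proof}
The first bound follows from $\E\exp(\|Z^T\vartheta\|^2/(K\|\vartheta\|)^2)\le2^n$. For the second, fix a unit vector $v\in\mathbb{R}^n$ and a set $I\subset\{1,\dots,n\}$. Let $y=\sum_{i\in I}v_iz_i$ and $y'=\sum_{i\notin I}v_iz_i$. These vectors are independent, their means have norm at most $CK\sqrt n$, and their centered versions have $\psi_2$-norm at most $CK$. So with probability at least $1-Ce^{-4n}$,
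\[
\|y\|\le CK(\sqrt p+\sqrt n),\qquad|\ip y{\E y'}|\le CK^2n,\qquad|\ip y{y'-\E y'}|\le CK\sqrt n\,\|y\| .
\]
The form $v^TH(Z^TZ)v$ is four times the average of $\ip y{y'}$ over all $I$. A union bound over the $2^n$ sets and a $1/4$-net of size $9^n$ finishes the proof.
\end{proof}

In the remaining lemmas, $f:\mathbb{R}^p\to\{-1,1\}^p$ is measurable and $Z\sim\gamma_p$. We write $P_\vartheta$ for the law of $M=f(\vartheta+Z)$. Its Fisher information matrix is
\begin{equation}\label{Jdef}
J(\vartheta)=\E\big[\E[Z\mid M]\,\E[Z\mid M]^T\big],\qquad0\preceq J(\vartheta)\preceq I .
\end{equation}

\begin{lem}[Frobenius bound]\label{lem:frob}
For every $\vartheta$, $\|J(\vartheta)\|_F\le\frac34\sqrt p$. If $f$ is entrywise, then $J(\vartheta)\preceq\frac2\pi I$.
\end{lem}

\begin{proof}
The vector $Z-\E[Z\mid M]$ has covariance $I-J$. As in the converse for Gaussian rate--distortion,
\[
p\log2\ge\mathsf h(Z)-\mathsf h(Z\mid M)\ge-\tfrac12\log\det(I-J).
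\]
So the eigenvalues of $J$ are $1-e^{-x_j}$, where the $x_j\ge0$ have average at most $\log4$. It remains to check that
\[
(1-e^{-x})^2\le\tfrac9{16}+\tfrac38(x-\log4),\qquad x\ge0 .
\]
The right-hand side is the tangent at $\log4$, and the left-hand side is concave on $[\log2,\infty)$. So the inequality holds there. It holds at $0$ because $\log4<3/2$, and hence on $[0,\log2]$ by convexity.

For entrywise $f$, the matrix $J$ is diagonal in the rotated coordinates. Each diagonal entry has the form $(\E Z_1\mathbf 1_A(Z_1))^2/(\gamma_1(A)(1-\gamma_1(A)))$. For given $\gamma_1(A)$, a half-line maximizes this ratio. For the half-line with endpoint $x$, the numerator is $e^{-x^2}/(2\pi)$. The denominator is
\[
\tfrac14\big(1-\PP(|Z_1|\le|x|)^2\big)\ge\tfrac14\PP(\chi_2^2>2x^2)=\tfrac14e^{-x^2}.\qedhere
\]
\end{proof}

\begin{lem}[Local expansion]\label{lem:lan}
There is an absolute constant $C$ such that, for all $f$, $\vartheta$ and $h$,
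\[
\KL(P_\vartheta\|P_{\vartheta+h})\le\tfrac12h^TJ(\vartheta)h+C\|h\|^3,\qquad\|J(\vartheta+h)-J(\vartheta)\|_{op}\le C\|h\| .
\]
If $\|h\|\le1$ and $M\sim P_\vartheta$, then $\xi=\log(P_{\vartheta+h}(M)/P_\vartheta(M))$ satisfies $\E\xi^2\le C\|h\|^2$.
\end{lem}

\begin{proof}
For $\|h\|>1$, the two inequalities follow from data processing and $0\preceq J\preceq I$. Let $\|h\|\le1$, $L_0=e^{\ip hZ-\|h\|^2/2}$ and $T=\E[\ip hZ\mid M]$. Then $e^\xi=\E[L_0\mid M]$. By Jensen's inequality,
\[
T-\|h\|^2/2\le\xi\le e^\xi-1,\qquad\|e^\xi-1\|_{L^8}\le C\|h\|,\qquad\|e^\xi-1-T\|_{L^2}\le C\|h\|^2 .
\]
Thus $\|\xi\|_{L^8}\le C\|h\|$. Since $|e^\xi-1-\xi|\le\xi^2(1+e^\xi)$, we get $\|\xi-T\|_{L^2}\le C\|h\|^2$. Since $|e^\xi-1-\xi-\xi^2/2|\le|\xi|^3(1+e^\xi)$ and $\E e^\xi=1$, we get
\[
-\E\xi=\tfrac12\E\xi^2+O(\|h\|^3)=\tfrac12\E T^2+O(\|h\|^3).
\]
This is the first inequality, because $\E T^2=h^TJ(\vartheta)h$.

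For a unit vector $v$, the number $1-v^TJ(\vartheta)v$ is the least mean squared error in predicting $\ip vX$ from $f(X)$ when $X\sim N(\vartheta,I)$. The residual $\Xi$ of the optimal predictor has $\E\Xi^4\le48$. Using the same predictor at $\vartheta+h$ gives the error $\E[\Xi^2L_0]\le\E\Xi^2+C\|h\|$. Exchanging $\vartheta$ and $\vartheta+h$ proves the Lipschitz bound.
\end{proof}

\begin{lem}[Reference law]\label{lem:transport}
Let $\theta\sim N(0,\alpha I_p)$ with $\alpha>0$. There is a law $Q$ on $\{-1,1\}^p$ with $\E\KL(Q\|P_\theta)\le\frac34\cdot\frac{\alpha p}2$. If $f$ is entrywise, then $Q=P_0$ gives $\E\KL(Q\|P_\theta)\le(\frac2\pi+C\sqrt\alpha)\frac{\alpha p}2$.
\end{lem}

\begin{proof}
In the entrywise case the divergence is a sum over the rotated coordinates. Apply Lemmas \ref{lem:frob} and \ref{lem:lan} to each of them.

For general $f$ we use a coupling of the type introduced in \cite{BWO}. Let $b=1+\alpha/4$, $X=\sqrt b\,Z$ and $M=f(X)$, and let $Q$ be the law of $M$. If $\nu_m$ is the law of $2Z$ given $M=m$, then
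\[
\E\KL(\nu_M\|\gamma_p)=I(Z;M)+\KL(N(0,4I_p)\|\gamma_p)\le p\log2+\tfrac p2(3-\log4)=\tfrac{3p}2 .
\]
Apply Talagrand's inequality to each $\nu_m$. This gives $G\sim\gamma_p$, independent of $M$, with $\E\|2Z-G\|^2\le3p$. Equivalently, $\E\ip ZG\ge p/2$. With a further independent $G'\sim\gamma_p$, set
\[
\theta=\sqrt{\alpha/b}\,\big(\tfrac{\sqrt\alpha}2G+G'\big).
\]
Then $\theta\sim N(0,\alpha I_p)$ is independent of $M$, and $\E\|X-\theta\|^2\le p(1+3\alpha/4)$. Also $I(X;\theta)\le I(G;\theta)=\frac p2\log b$, so $\mathsf h(X\mid\theta)\ge\frac p2\log(2\pi e)$.

The map $f$ sends the conditional law of $X$ given $\theta$ to $Q$, and it sends $N(\theta,I_p)$ to $P_\theta$. By data processing,
\[
\E\KL(Q\|P_\theta)\le-\mathsf h(X\mid\theta)+\tfrac p2\log(2\pi)+\tfrac12\E\|X-\theta\|^2\le\tfrac38\alpha p .\qedhere
\]
\end{proof}

\end{document}
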